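\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\ba}{\mathbf a}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[Stanton's conjecture on fake Gaussian sequences]
{Stanton's conjecture on fake Gaussian sequences has at most finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many cyclic sieving polynomials have the form
$\prod_{i=1}^n(1-q^{m+i})^{a_i}/(1-q^i)^{a_i}$. Stanton conjectured in 1990 that such a product has non-negative coefficients if the sequence $\ba=(a_1,\dots,a_n)$ is symmetric and the product is a polynomial for every~$m$. This was known for $m\ge n^2$. We prove it for all pairs $(\ba,m)$ outside one finite set, and without exception for $m\ge n$. The main tool is an inequality satisfied by the polynomial of every regular weight system.

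We also disprove the variant without symmetry conjectured by Gatzweiler and Krattenthaler, and we show that the complete intersections used in earlier work cannot account for all cases of Stanton's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

In the cyclic sieving phenomenon of Reiner, Stanton and White~\cite{RSW}, the fixed points of a cyclic action are counted by the values of one polynomial at roots of unity. This polynomial is required to be \emph{non-negative}, that is, to have non-negative coefficients. Bousquet-M\'elou and Krattenthaler~\cite{BMK} establish a series of such phenomena for trees and tree-rooted maps. Their polynomials are quotients of products of factors $1-q^i$. To see that such a quotient is a polynomial, or to evaluate it at a root of unity, one only has to count cyclotomic factors. There is no comparable routine for non-negativity. The unimodality argument of~\cite{BMK} allows one to divide a unimodal polynomial by a single $q$-integer. The polynomial conjectured for Kreweras walks~\cite{HR}, with which their paper ends, needed a separate study~\cite{GK}.

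It is therefore natural to ask when polynomiality forces non-negativity. For a non-zero sequence $\ba=(a_1,\dots,a_n)$ of non-negative integers and a \emph{shift} $m\ge1$, put
\[
G_m(\ba;q)=\prod_{i=1}^n\left(\frac{1-q^{m+i}}{1-q^i}\right)^{a_i}.
\]
The $q$-binomial coefficients, the $q$-Narayana numbers and MacMahon's box formula are of this form. Following Stanton, we call $\ba$ \emph{fake Gaussian} if $G_m(\ba;q)$ is a polynomial for all~$m$. It is \emph{symmetric} if $a_i=a_{n+1-i}$ for all~$i$.

\begin{conjecture}[Stanton {\cite[Conj.~1]{St}}]
If $\ba$ is symmetric and fake Gaussian, then $G_m(\ba;q)$ is non-negative for all~$m$.
\end{conjecture}

Gatzweiler and Krattenthaler conjectured that, for $m\ge n$, one needs neither the symmetry nor the other shifts: whenever $G_m(\ba;q)$ is a polynomial, it should be non-negative (\cite[Conj.~4]{GK}, also stated in~\cite{GLY}). Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida~\cite{GLY} proved both conjectures for $m>2n\lfloor n/2\rfloor-2$.

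Our main result is that \emph{Stanton's conjecture fails for at most finitely many pairs $(\ba,m)$ in total}. Thus it holds as soon as one of $n$, $m$ and $\max_i a_i$ exceeds an absolute constant, whatever the other two are. We have not made this constant explicit. We know of no exception, but we do not prove that there is none. The conjecture of Gatzweiler and Krattenthaler, on the other hand, turns out to be false.

\medskip
\noindent{\bf Overview of results and outline of the paper.}
In Section~\ref{sec:prelim} we rewrite $G_m(\ba;q)$, for symmetric~$\ba$, as the polynomial of a regular weight system. Section~\ref{sec:ineq} contains the inequality on which the paper rests (Theorem~\ref{thm:ineq}). It bounds such a polynomial factor by factor in the unit disc, although the individual factors have poles on the unit circle. In Section~\ref{sec:many} we deduce non-negativity for well-distributed systems with many weights (Theorem~\ref{thm:many}). Section~\ref{sec:large} proves Stanton's conjecture for all $m\ge n$ (Theorem~\ref{thm:large}), and Section~\ref{sec:main} proves the main result (Theorem~\ref{thm:main}). In these three sections, the estimates are postponed to lemmas that follow the proof of the theorem. The counterexamples are in Section~\ref{sec:counter} (Theorem~\ref{thm:counter}). Section~\ref{sec:earlier} compares our methods with earlier ones.

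\section{Fake Gaussian sequences and weight systems}\label{sec:prelim}

We write $M=n+1$, set $a_i=0$ for $i\le0$ and for $i\ge M$, and put
\[
A_d(r)=\sum_{i\equiv r\ (\mathrm{mod}\ d)}a_i .
\]
The $d$-th cyclotomic polynomial has exponent $A_d(-m)-A_d(0)$ in $G_m(\ba;q)$. Hence $\ba$ is fake Gaussian if and only if
\begin{equation}\label{eq:FG}
A_d(r)\ge A_d(0)\qquad\text{for all $d\ge1$ and $r\in\Z$.}
\end{equation}

\begin{lemma}\label{lem:shape}
Let $\ba$ be symmetric and fake Gaussian. Then:
\begin{enumerate}
\item $a_i$ is non-decreasing for $i\le M/2$ and non-increasing for $i\ge M/2$;
\item $a_{i+j}\le a_i+a_j$ for $i,j\ge0$;
\item $|a_i-a_j|\le a_{|i-j|}$ for $0\le i,j\le M$.
\end{enumerate}
In particular, $a_1,\dots,a_n$ are positive.
\end{lemma}

\begin{proof}
Let $0\le x\le M/2$ and $d=M-x$, so that $A_d(0)=a_d=a_x$. For $x\le r\le d$ we have $A_d(r)=a_r$, and \eqref{eq:FG} gives~(1). For $0\le r\le x$ we have $A_d(r)=a_r+a_{x-r}$, which gives~(2) when $i+j\le M/2$. If $i\ge M/2$ or $j\ge M/2$, then (2) follows from~(1). In the remaining case, $p=\lfloor M/2\rfloor$ satisfies $i\le p<i+j$, and $a_{i+j}\le a_p\le a_i+a_{p-i}\le a_i+a_j$. Part~(3) follows from~(2) and the symmetry. Finally, $a_1>0$ by~(2), since $\ba\ne0$.
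\end{proof}

\begin{definition}
A \emph{weight system} consists of an integer $N$ and integers $1\le v_1\le\dots\le v_\nu<N/2$, where $\nu\ge1$. We write $w_j=N-v_j$. The system is \emph{regular} if
\[
P(q)=\prod_{j=1}^\nu\frac{1-q^{w_j}}{1-q^{v_j}}=\sum_{k\ge0}P_kq^k
\]
is a polynomial. We let $\nu(x)$ be the number of indices $j$ with $v_j\le x$.
\end{definition}

The polynomial of a regular system is reciprocal, of degree $D=\sum_j(N-2v_j)$. Its numerator does not affect $P_k$ for $k\le N/2$. To prove non-negativity, it therefore suffices to consider the range
\begin{equation}\label{eq:range}
N/2<k\le D/2 .
\end{equation}

\begin{lemma}\label{lem:weights}
Let $\ba$ be symmetric and fake Gaussian. Then $G_m(\ba;q)$ is the polynomial of the regular weight system with $N=M+m$ in which each $v<N/2$ occurs $a_v-a_{v-m}$ times. For this system, $\nu$ is the largest sum of $m$ consecutive terms~$a_i$, and
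\begin{equation}\label{eq:doubling}
\nu(y)\le16\,(y/x)^2\,\nu(x)\qquad\text{for all real $1\le x\le y$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $c_k=a_k-a_{k-m}$. Then $G_m(\ba;q)=\prod_k(1-q^k)^{-c_k}$ and $c_{N-k}=-c_k$. For $k<N/2$ we have $k-m<k<M-(k-m)$, so $c_k\ge0$ by Lemma~\ref{lem:shape}(1). This proves the first assertion.

Let $C(y)=\sum_{k\le y}c_k=a_{y-m+1}+\dots+a_y$. The signs of the $c_k$ show that $\nu(x)=\max_{y\le x}C(y)$, which gives the value of~$\nu$. From $a_i\le a_{\lfloor i/2\rfloor}+a_{\lceil i/2\rceil}$ we get $C(y)\le2C(\lfloor y/2\rfloor)+2C(\lceil y/2\rceil)$. Thus $\nu(2x)\le4\nu(x)$ for integers $x\ge1$. Iterating this from $\lfloor x\rfloor$ yields~\eqref{eq:doubling}.
\end{proof}

\section{An inequality for regular weight systems}\label{sec:ineq}

A non-negative polynomial satisfies $|P(z)|\le P(|z|)$. We show that every regular weight system satisfies a stronger inequality. For $t>0$ and real $\theta$, put
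\[
\varphi(\theta)=P(\e^{-t+2\pi\ii\theta})/P(\e^{-t}).
\]
We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{theorem}\label{thm:ineq}
For a regular weight system, let
\[
x_j=\|v_j\theta\|,\qquad y_j=\min\Big(\frac12,\frac{Nx_j}{2v_j}\Big),\qquad
U_j=\frac{\sin\pi x_j}{\sinh(v_jt/2)},\qquad V_j=\frac{\sin\pi y_j}{\sinh(Nt/4)} .
\]
Then $V_j\le U_j$, with strict inequality if $x_j\ne0$, and
\begin{equation}\label{eq:ineq}
|\varphi(\theta)|^2\le\prod_{j=1}^\nu\frac{1+V_j^2}{1+U_j^2}.
\end{equation}
\end{theorem}

\begin{example}
The weights $2,3$ with $N=8$ give $P(q)=1+q^2+q^3+q^4+q^6$, the cyclic sieving polynomial for plane trees with three edges. For $\theta=1/2$ and $t\to0$, the theorem says that $|P(-1)|\le15/4$. The true value is~$3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $\lambda=N/(2v_j)>1$ and $s=Nt/4$. If $x_j=0$, then $U_j=V_j=0$. Otherwise $0<y_j/\lambda\le x_j\le1/2$, and so
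\begin{equation}\label{eq:ratio}
\frac{V_j}{U_j}\le\frac{\sin\pi y_j}{\lambda\sin(\pi y_j/\lambda)}\cdot\frac{\lambda\sinh(s/\lambda)}{\sinh s}.
\end{equation}
Both factors are less than~$1$, which proves the first assertion.

Put $F(k,x)=\log\big(1+\sin^2(\pi x)/\sinh^2(kt/2)\big)$. For $z=\e^{-t+2\pi\ii\theta}$ we have $|1-z^k|^2/(1-|z|^k)^2=\exp F(k,k\theta)$. Thus we have to prove
\begin{equation}\label{eq:goal}
\sum_jF(w_j,w_j\theta)\le\sum_jF(N/2,y_j).
\end{equation}
Let $p=\lfloor N\theta\rfloor$ and $I=[p/N,(p+1)/N]$. We attach to each index $j$ a point of~$I$.

There is a $\xi\in I$ such that $v_j\xi$ or $w_j\xi$ is an integer. Otherwise $\lfloor v_j\xi\rfloor+\lfloor w_j\xi\rfloor$ would be constant on~$I$, yet equal to $p-1$ and $p$ at the two endpoints. This point is unique. Indeed, each of the two conditions has at most one solution in~$I$, since $v_j,w_j<N$. Moreover, if $v_j\xi$ and $w_j\xi'$ were integers for distinct $\xi,\xi'\in I$, then $(v_j\xi+w_j\xi')/N$ would be a multiple of $1/N$ in the interior of~$I$. We denote the point by~$\xi_j$. We say that $j$ is of the \emph{first kind} if $v_j\xi_j\in\Z$, and of the \emph{second kind} otherwise.

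Let $\alpha=N\theta-p$ and, for $\xi\in I$, let $\beta=N\xi-p$. Both lie in $[0,1]$. For $0<u\le1$ define
\[
f_\xi(u)=F\big(uN,\,u(\alpha-\beta)\big),\qquad
g_\xi(u)=F\big(uN,\,u\alpha+(1-u)\beta\big).
\]
If $h$ is concave and non-negative on $[0,1]$, then $h(u)/u$ is non-increasing. This applies to $\sin(\pi u|\alpha-\beta|)$ and to $\sin\pi(u\alpha+(1-u)\beta)$. Since $u/\sinh(uNt/2)$ decreases as well, $f_\xi$ and $g_\xi$ are non-increasing. Furthermore, the identity
\[
\sin^2\frac{\pi(\alpha+\beta)}2-\sin^2\frac{\pi(\alpha-\beta)}2=\sin\pi\alpha\,\sin\pi\beta
\]
shows that $K_\xi=g_\xi(\frac12)-f_\xi(\frac12)$ is non-negative, and that it vanishes at the endpoints of~$I$. Finally, if $k\xi\in\Z$, then modulo~$1$ we have
\[
k\theta\equiv\frac kN(\alpha-\beta),\qquad (N-k)\theta\equiv\frac{N-k}N\alpha+\frac kN\beta .
\]

Now fix $j$, and let $\xi=\xi_j$ and $u=v_j/N<1/2$. If $j$ is of the first kind, then $x_j=u|\alpha-\beta|$ and $y_j=|\alpha-\beta|/2$. Hence
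\[
F(w_j,w_j\theta)=g_\xi(1-u)\le g_\xi(\tfrac12)=F(N/2,y_j)+K_\xi .
\]
If $j$ is of the second kind, then $x_j=\|u\alpha+(1-u)\beta\|$. This expression is concave and non-negative in $u\in[0,1]$, so $\|(\alpha+\beta)/2\|\le y_j$. Hence
\[
F(w_j,w_j\theta)=f_\xi(1-u)\le g_\xi(\tfrac12)-K_\xi\le F(N/2,y_j)-K_\xi .
\]
Let $\xi$ be an interior point of~$I$. The $j$-th factor of $P$ has a simple pole at $\e^{2\pi\ii\xi}$ if $\xi_j=\xi$ and $j$ is of the first kind. It has a simple zero there if $\xi_j=\xi$ and $j$ is of the second kind, and it has neither if $\xi_j\ne\xi$. Since $P$ is a polynomial, there are at least as many zeros as poles. When we sum over~$j$, the terms $\pm K_\xi$ therefore make a non-positive contribution. This proves~\eqref{eq:goal}.
\end{proof}

For the rest of this section, fix $t_0\ge1$. The constants implied by $\ll$ and $\gg$ may depend on $t_0$ only. For $0<t\le t_0$, put
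\begin{equation}\label{eq:L}
L=\min(N/3,\ t_0/t)\ge1 .
\end{equation}

\begin{corollary}\label{cor:decay}
There is a constant $c=c(t_0)>0$ such that, for every regular weight system,
\[
|\varphi(\theta)|\le\prod_{v_j\le L}\psi_{v_j}(\theta),\qquad\text{where }\
\psi_v(\theta)=\Big(1+cL^2\frac{\|v\theta\|^2}{v^2}\Big)^{-1/2}.
\]
\end{corollary}

\begin{proof}
Every factor in \eqref{eq:ineq} is at most~$1$. Consider one with $v_j\le L$ and $x_j\ne0$, so that $\lambda\ge3/2$. Both factors in \eqref{eq:ratio} decrease with~$\lambda$. Taking $\lambda=3/2$ and writing $\eta=\min(1,Nt/4)$, we find $1-V_j/U_j\gg y_j^2+\eta^2$. Also $1+V_j^2\ll(y_j^2+\eta^2)/\eta^2$. Therefore
\[
\frac{1+U_j^2}{1+V_j^2}-1=\frac{U_j^2-V_j^2}{1+V_j^2}\gg\eta^2U_j^2 .
\]
It remains to note that $\eta/t\gg L$, and that $U_j\gg x_j/(v_jt)$ because $v_jt\le t_0$.
\end{proof}

\begin{lemma}\label{lem:tail}
For an integer $1\le v\le L$ and for $B\ge1$, we have
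\[
L\int_{B/L\le|\theta|\le1/2}\psi_1(\theta)\psi_v(\theta)\,d\theta\ll\frac1B+\frac{v\,\log v\,\log(2L)}L .
\]
\end{lemma}

\begin{proof}
For $|\theta|\le1/(2v)$ the integrand is $\ll(L\theta)^{-2}$, which gives the first term. The rest is covered by the intervals $|\theta-i/v|\le1/(2v)$ with $1\le|i|\le v/2$. On such an interval, $\psi_1\ll v/(L|i|)$ and $L\int\psi_v\ll\log(2L)$. Summing over $i$ gives the second term.
\end{proof}

\section{Regular weight systems with many weights}\label{sec:many}

\begin{theorem}\label{thm:many}
There is an absolute constant $\nu_0\ge4$ with the following property. If a regular weight system with $\nu\ge\nu_0$ satisfies \eqref{eq:doubling} and $v_2\le2N^{3/4}$, then its polynomial is non-negative.
\end{theorem}

\begin{proof}
Condition \eqref{eq:doubling} implies $v_1=1$. Let $k$ be in the range~\eqref{eq:range}. By Lemma~\ref{lem:small} below, we may assume that $k>\nu(1)/2000$. All implied constants are absolute, and $o(1)$ refers to $\nu\to\infty$, uniformly in everything else.

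We first choose~$t$. The function $H(s)=\log P(\e^{-s})$ is analytic for $\operatorname{Re}s>0$. On the positive axis, $-H'$ tends to $D/2$ at $0$ and to $0$ at infinity. So there is a $t>0$ with $-H'(t)=k-\frac12$. By~\eqref{eq:doubling},
\[
\frac{\nu(1)}{4000}\le-H'(t)\le\sum_j\frac{v_j}{\e^{v_jt}-1}\le16\,\nu(1)\sum_{i\ge1}\frac{i^3}{\e^{it}-1}.
\]
Hence $t\le t_0$ for an absolute constant $t_0\ge1$. Define $L$ by~\eqref{eq:L}, and put $\mu=\nu(L)$ and $\sigma^2=H''(t)$. Lemma~\ref{lem:deriv} below gives $\sigma\asymp L\sqrt\mu$ and $k\ll\mu L$. Consequently,
\begin{equation}\label{eq:mu}
N/L\ll\mu\qquad\text{and}\qquad \nu\le16(N/L)^2\mu\ll\mu^3 .
\end{equation}
In particular, $\mu$ tends to infinity with~$\nu$. We shall prove that
\begin{equation}\label{eq:LLT}
\frac{P_k\,\e^{-kt}}{P(\e^{-t})}=\int_{-1/2}^{1/2}\varphi(\theta)\e^{-2\pi\ii k\theta}\,d\theta=\frac{1+o(1)}{\sigma\sqrt{2\pi}} .
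\end{equation}
The first equality is Cauchy's formula. Since $P(\e^{-t})>0$, the theorem follows from the second. Fix $B\ge2$, and split $[-\frac12,\frac12]$ into three parts.

\medskip
We begin with $|\theta|\le1/(2L)$, where we substitute $y=2\pi\sigma\theta$. For bounded~$y$, Taylor's formula and Lemma~\ref{lem:deriv} show that the integrand is
\[
\exp\Big(-\frac{\ii y}{2\sigma}-\frac{y^2}2+O(|y|^3\mu^{-1/2})\Big).
\]
On this part, $\|v_j\theta\|=v_j|\theta|$ whenever $v_j\le L$. By Corollary~\ref{cor:decay} and Bernoulli's inequality,
\[
|\varphi(\theta)|\le(1+cL^2\theta^2)^{-\mu/2}\ll(1+y^2)^{-1}.
\]
By dominated convergence, this part contributes $(1+o(1))/(\sigma\sqrt{2\pi})$.

\medskip
Next let $1/(2L)\le|\theta|\le B/L$. By~\eqref{eq:doubling}, at least $\mu/(64B^2)$ weights are at most $1/(2|\theta|)$. For each of them, $\psi_{v_j}(\theta)\le(1+c/4)^{-1/2}$. So this part contributes at most
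\[
\frac{2B}L(1+c/4)^{-\mu/(128B^2)},
\]
which is $o(1/\sigma)$ for fixed~$B$.

\medskip
Finally, cover the part $|\theta|\ge B/L$ by non-overlapping intervals $J$ of length $1/L$ that lie in $(B-1)/L\le|\theta|\le1/2$. The number $\|v\theta\|/v$ is the distance from $\theta$ to $v^{-1}\Z$. Thus $\psi_v$ varies by a bounded factor on~$J$. If $v\le L$, the nearest point of $v^{-1}\Z$ takes at most three values on~$J$, so that $\int_J\psi_v^{\mu-2}\ll1/(L\sqrt\mu)$. H\"older's inequality, applied to $\psi_{v_3}\cdots\psi_{v_\mu}$, now gives
\[
\int_J|\varphi|\ll\frac1{L\sqrt\mu}\,\sup_J\psi_1\psi_{v_2}\ll\frac L\sigma\int_J\psi_1\psi_{v_2}.
\]
By Lemma~\ref{lem:tail}, the contribution of the third part is
\[
\ll\frac1\sigma\Big(\frac1B+\frac{v_2\log v_2\,\log(2L)}L\Big).
\]
The second term vanishes if $v_2=1$. Otherwise $\nu(v_2-1)=1$, and \eqref{eq:doubling} gives $\mu\ll(L/v_2)^2$. In this case $N\to\infty$, and by~\eqref{eq:mu}
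\[
N^{1/4}\ll\frac N{v_2}\ll\mu\,\frac L{v_2}\ll\Big(\frac L{v_2}\Big)^3 .
\]
Hence the second term is $o(1)$. As $B$ is arbitrary, \eqref{eq:LLT} follows.
\end{proof}

\begin{lemma}\label{lem:small}
If a weight system satisfies~\eqref{eq:doubling}, then $P_k>0$ for $0\le k\le\nu(1)/2000$.
\end{lemma}

\begin{proof}
We have $qP'(q)/P(q)=\sum_{i\ge1}p_iq^i$, where $p_i=\sum_{v_j\mid i}v_j-\sum_{w_j\mid i}w_j$. Here $p_1=\nu(1)$ and $|p_i|\le i\,\nu(i)\le16i^3\nu(1)$. Starting from $P_0=1$, we show by induction that $P_k\ge1000P_{k-1}$. Indeed,
\[
kP_k=\sum_{i=1}^kp_iP_{k-i}\ge\nu(1)P_{k-1}\Big(1-16\sum_{i\ge2}i^3\,1000^{1-i}\Big)\ge\frac{\nu(1)}2P_{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:deriv}
In the setting of the proof of Theorem~\ref{thm:many}, we have $H''(t)\gg\mu L^2$, and $|H^{(r)}(t+\ii y)|\ll\mu L^r$ for $r=1,2,3$ and $|y|\le1/L$.
\end{lemma}

\begin{proof}
The function $\gamma(x)=(x/2)^2/\sinh^2(x/2)$ decreases for $x>0$, and
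\[
t^2H''(t)=\sum_j\big(\gamma(v_jt)-\gamma(w_jt)\big).
\]
All terms are positive. If $v_j\le L$, then $w_j\ge2L$, and the term is at least $\gamma(Lt)-\gamma(2Lt)$. This is $\gg(Lt)^2$ because $Lt\le t_0$. The lower bound follows.

For the upper bounds, write $H(s)=\sum_j(h(w_js)-h(v_js))$, where $h(x)=\log(1-\e^{-x})$, and let $s=t+\ii y$. Suppose first that $L=N/3$. Replacing $h(x)$ by $h(x)-\log x$ changes $H$ by a constant. The new function is analytic for $|\operatorname{Im}x|<2\pi$, and all arguments lie in the rectangle $0\le\operatorname{Re}x\le3t_0$, $|\operatorname{Im}x|\le3$. Thus $|H^{(r)}(s)|\ll\nu N^r\ll\mu L^r$, by~\eqref{eq:doubling}.

Now suppose that $L=t_0/t$. For $x>0$ we have
\[
|x^rh^{(r)}(xs)|\le x^r\sum_{l\ge1}l^{r-1}\e^{-lxt}\ll t^{-r}\e^{-xt/2}.
\]
It remains to use $w_j>v_j$ and $\sum_j\e^{-v_jt/2}\le\sum_{i\ge1}\nu(iL)\e^{-(i-1)/2}\ll\mu$.
\end{proof}

\section{Symmetric sequences with large shift}\label{sec:large}

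This section uses two known results. The first is the following criterion \cite[Props.~3.3 and~3.6]{GLY}, which builds on work of Iano-Fletcher~\cite{IF}. Let $\mathcal V$ and $\mathcal W$ be multisets of positive integers of the same finite size. The complex polynomial ring with variables of degrees $\mathcal V$ contains a homogeneous regular sequence of degrees $\mathcal W$ if and only if every submonoid of $\N=\{0,1,2,\dots\}$ contains at least as many members of $\mathcal W$ as of~$\mathcal V$. In that case $\prod_{w\in\mathcal W}(1-q^w)/\prod_{v\in\mathcal V}(1-q^v)$ is the Hilbert series of the quotient, which is an Artinian complete intersection. For $G_m(\ba;q)$, the condition reads
\begin{equation}\label{eq:E}
E(S):=\sum_{x\in S}(a_{x-m}-a_x)\ge0\qquad\text{for all submonoids $S\subseteq\N$.}
\end{equation}

The second is Kneser's theorem~\cite{Kn}. If $X$ and $Y$ are non-empty subsets of a finite abelian group, and $\Gamma$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+\Gamma|+|Y+\Gamma|-|\Gamma|$. Yang and Zhong~\cite{YZ} combine the same two tools to treat quotients of $q$-binomial coefficients.

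\begin{theorem}\label{thm:large}
If $\ba$ is symmetric and fake Gaussian and $m\ge n$, then $G_m(\ba;q)$ is the Hilbert series of an Artinian complete intersection. In particular, it is non-negative.
\end{theorem}

\begin{proof}
Suppose that $E(S)<0$, and let $\ell$ be the least positive element of~$S$. Among all such monoids with this value of~$\ell$, choose one that meets as few residue classes modulo $\ell$ as possible. Let $R$ consist of the least element of $S$ in each of these classes. Then
\[
E(S)=\sum_{x\in R}\delta(x),\qquad\text{where }\ \delta(x)=T(x-m)-T(x),\quad T(x)=\sum_{k\ge0}a_{x+k\ell}.
\]
Write $A=A_\ell(0)=T(0)$. Since $m\ge n$, condition \eqref{eq:FG} gives
\begin{equation}\label{eq:delta}
\delta(x)\ge A-T(x)\ \text{ for }x\le n,\qquad \delta(x)=T(x-m)\ge0\ \text{ for }x>n .
\end{equation}
If $\ell>M/2$, then $T(x)=a_x\le a_\ell=A$ for $x\ge\ell$, and so $E(S)\ge0$. Hence $\ell\le M/2$.

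Let $p=\lfloor M/2\rfloor$, $j=\lfloor p/\ell\rfloor$, $b=(j+1)\ell\le M$ and $g=a_p-a_\ell\ge0$. Let $X\subseteq Y\subseteq\Z/\ell\Z$ be the sets of classes of $S\cap[0,b)$ and of $S\cap[0,n]$. Both contain~$0$. By \eqref{eq:delta} and Lemma~\ref{lem:T} below, an element $x\in R$ satisfies:
\begin{itemize}
\item $\delta(x)\ge-g$, if its class is in $X$;
\item $\delta(x)\ge0$, if its class is not in $X$;
\item $\delta(x)\ge g$, if its class is in $(X+Y)\setminus Y$, because then $n<x<n+b$.
\end{itemize}
Let $\Gamma$ be the stabiliser of $X+Y$. Then $\Gamma\subseteq Y+\Gamma\subseteq X+Y$, and Kneser's theorem gives
\[
|(X+Y)\setminus(Y+\Gamma)|\ge|X+\Gamma|-|\Gamma|\ge|X\setminus\Gamma| .
\]
So the classes outside $\Gamma$ make a non-negative total contribution to~$E(S)$. The elements of $S$ with class in $\Gamma$ therefore form another monoid with $E<0$. By minimality it equals~$S$. It follows that the set of classes of $S$ is $\Gamma=X+Y$. Hence all elements of $R$ are less than $n+b$.

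Write $\Gamma=d\Z/\ell\Z$ with $d\mid\ell$. By~\eqref{eq:FG} we have $E(d\N)\ge0$, and
\[
E(S)-E(d\N)=\sum_{x\in R}\Big(\sum_{k\ge1}a_{x-k\ell}-\sum_{k\ge1}a_{x-m-k\ell}\Big).
\]
If $x\le n$, the second inner sum vanishes. If $x>n$, the first one is $A_\ell(x)\ge A$, while the second is at most $A$ by Lemma~\ref{lem:T}, since $x-m<b$. Thus $E(S)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:T}
With the above notation, $T(x)\le A+g$ for $x\ge\ell$, and $T(x)\le A$ for $x\ge b$. For $x<b$ we have $T(x)\ge g$ and $\sum_{k\ge1}a_{x-k\ell}\le A$.
\end{lemma}

\begin{proof}
Each residue class has one element $y$ in each interval $[i\ell,(i+1)\ell)$, $i\ge0$. By Lemma~\ref{lem:shape}(1), we have $a_y\le a_{(i+1)\ell}$ if $i<j$, and $a_y\le a_{i\ell}$ if $i>j$. If $i=j$, then $|y-p|<\ell$, and parts (1) and (3) of that lemma give $g\le a_y\le a_\ell+g$. Since $A=\sum_{i\ge1}a_{i\ell}$, all four assertions follow by summation.
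\end{proof}

\section{Symmetric sequences with arbitrary shift}\label{sec:main}

We call $v$ an \emph{ascent} of $\ba$ if $a_v>a_{v-1}$, and $w$ a \emph{descent} if $a_w<a_{w-1}$. For a symmetric fake Gaussian sequence, the ascents lie in $[1,M/2]$, and the descents are the numbers $M+1-v$ with $v$ an ascent.

\begin{theorem}\label{thm:main}
There are at most finitely many pairs $(\ba,m)$, with $\ba$ a symmetric fake Gaussian sequence of any length and $m\ge1$, for which $G_m(\ba;q)$ has a negative coefficient.
\end{theorem}

\begin{proof}
We use the weight system of Lemma~\ref{lem:weights}. We claim that, when $\nu\ge2$,
\begin{equation}\label{eq:v2}
\text{either}\quad v_2\le2N^{3/4},\qquad\text{or}\quad m=1,\ \ v_2>M/4\ \text{ and }\ \nu\le3 .
\end{equation}
If $a_1\ge2$, then $v_2=1$. If $a_1=1$ and $m\ge2$, then $n\ge2$ and $v_2=2$. If $a_1=m=1$, then $v_2$ is the second ascent and $\nu=\max_ia_i$, so Lemma~\ref{lem:ascents}(2) below applies. This proves the claim.

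By \eqref{eq:v2} and Theorems~\ref{thm:many} and~\ref{thm:large}, every exceptional pair satisfies $\nu<\nu_0$ and $m<n$. By Lemma~\ref{lem:weights}, it then satisfies $\max_ia_i\le\nu$ and $m\le\nu$. Suppose that there are infinitely many such pairs. Then there is a sequence of them along which $m$ and $\nu$ are constant and $N\to\infty$.

Every weight is within distance $m$ of an ascent. By Lemma~\ref{lem:ascents}(1), the ratios $v_j/N$ can therefore accumulate only at $0$ and $1/2$. After passing to a subsequence, there is an $s\ge1$ such that
\[
v_j/N\to0\quad\text{for }j\le s,\qquad v_j/N\to1/2\quad\text{for }j>s .
\]

\medskip
Assume first that $s=1$. A weight $v=v_j$ with $j\ge2$ divides some~$w_i$. For large~$N$, this forces $i=1$ and $2v=w_1=N-1$. Regularity then allows only one such weight. So $P(q)$ is either $1+q+\dots+q^{N-2}$ or $(1+q^v)(1+q+\dots+q^v)$, and the pair is not exceptional.

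\medskip
Now let $s\ge2$. Choose $k$ in the range \eqref{eq:range} with $P_k<0$. Since $D/N\to s$, we may assume that $k/N\to\kappa\in[1/2,s/2]$. Take $t=1/N$ and $t_0=1$, so that $L=N/3$. In $\varphi(y/N)$, each factor with $j>s$ tends to~$1$. Each factor with $j\le s$ tends to
\[
\chi(y)=\frac1{1-\e^{-1}}\int_0^1\e^{-x+2\pi\ii xy}\,dx .
\]
The convergence is locally uniform in~$y$. By~\eqref{eq:v2} we have $v_2\le2N^{3/4}$ for large~$N$. Corollary~\ref{cor:decay} and Lemma~\ref{lem:tail} therefore give
\[
N\int_{B/L\le|\theta|\le1/2}|\varphi(\theta)|\,d\theta\ll\frac1B+N^{-1/4}\log^2N .
\]
Since $\chi^s$ is integrable, Cauchy's formula yields
\[
N\,\frac{P_k\,\e^{-kt}}{P(\e^{-t})}\longrightarrow\int_{-\infty}^\infty\chi(y)^s\e^{-2\pi\ii\kappa y}\,dy .
\]
By Fourier inversion, the limit is the value at $\kappa$ of the $s$-fold convolution of a positive density on $[0,1]$. It is positive because $0<\kappa<s$. This contradicts $P_k<0$.
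\end{proof}

\begin{lemma}\label{lem:ascents}
Let $\ba$ be symmetric and fake Gaussian, and let $a^*=\max_ia_i$.
\begin{enumerate}
\item Every ascent $v$ satisfies $M/2-v\le3^{a^*M/v}$.
\item Suppose that $a_1=1$ and that $v$ is the second smallest ascent. If $v>M/4$, then $a^*\le3$. If $v\le M/4$, then $v\le2M^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be an ascent and $K=\lfloor M/v\rfloor$. For an integer $\tau$ with $1\le\tau\le M/2-v$, put $d=v+\tau$. By~\eqref{eq:FG},
\[
\sum_{k\ge1}(a_{kd-\tau-1}-a_{kd})\ge0 .
\]
The first term is $a_{v-1}-a_{v+\tau}<0$. So there is a $k\ge2$ such that $[kd-\tau,kd]$ contains a descent~$w$. In other words,
\begin{equation}\label{eq:cover}
(k-1)\tau\le w-kv\le k\tau,\qquad\text{where }2\le k\le K .
\end{equation}
There are at most $a^*K$ pairs $(w,k)$, and each of them satisfies \eqref{eq:cover} for at most one $\tau$ that is a power of~$3$. This proves~(1).

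In~(2) we have $v\ge2$, and $a_i\le1$ for $i<v$. If $v>M/4$, then $\lfloor M/2\rfloor\le2v-1$ is a sum of three non-negative integers less than~$v$. So $a^*\le3$ by Lemma~\ref{lem:shape}(2).

Now let $v\le M/4$, and suppose that $v-1>3K^3$. Two descents $w<w'$ satisfy $a_{w'-w+1}\ge a_{w-1}-a_{w'}\ge2$, so that $w'-w\ge v-1$. We apply \eqref{eq:cover} to all $\tau$ with $K\le\tau<3K^2$. Then $0\le w-kv<v-1$, so $w$ is determined by~$k$. The smallest and the largest value $\tau_1,\tau_2$ that belong to a given $k$ thus satisfy $\tau_2\le\frac k{k-1}\tau_1$. The product of $(\tau+1)/\tau$ over these values is therefore at most $\frac k{k-1}(1+\frac1K)$. Multiplying over~$k$, we obtain
\[
3K\le K(1+1/K)^{K-1}<3K,
\]
which is absurd. Hence $v\le3K^3+1\le4(M/v)^3$, and $v\le2M^{3/4}$.
\end{proof}

\section{Sequences without symmetry}\label{sec:counter}

The conjecture of Gatzweiler and Krattenthaler is false, and it remains false if its hypothesis $m\ge n$ is replaced by $m\ge Cn$ for any constant~$C$.

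\begin{theorem}\label{thm:counter}
For every integer $K\ge2$ there are a sequence $\ba$ of length $n\asymp K^3$ and a shift $m\ge(K-1)n$ such that $G_m(\ba;q)$ is a polynomial with a negative coefficient.
\end{theorem}

\begin{example}
A smaller counterexample than those constructed below has $n=20$ and $m=22$, with $a_3=a_{14}=a_{18}=a_{20}=1$ and all other terms zero. Here
\[
G_{22}(\ba;q)=(1+q^{18})(1+q^{20})\,\frac{(1-q^{25})(1-q^{42})}{(1-q^3)(1-q^{14})}
\]
is a polynomial. Since $25$ is not a sum of numbers from $\{3,14,18,20\}$, the coefficient of $q^{25}$ is~$-1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put
\[
b_1=K^2+K+1,\quad k=2b_1-1,\quad b_2=(K+1)k+1,\quad b_3=Kk+K+1,
\]
and $m_0=K^2k-1$. These numbers satisfy
\[
m_0+b_2=kb_1,\qquad m_0+b_3=Kb_2,\qquad m_0+b_1=Kb_3 .
\]
Let $m=2m_0$ and $n=2b_2$, so that $m\ge(K-1)n$. Let $a_i=1$ for $i\in\{k,2b_1,2b_2,2b_3\}$, and $a_i=0$ otherwise. Then
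\[
G_m(\ba;q)=\frac{1-q^{2Kb_2}}{1-q^{2b_2}}\cdot\frac{1-q^{2Kb_3}}{1-q^{2b_3}}\cdot
\frac{(1-q^{2b_1k})(1-q^{m+k})}{(1-q^{2b_1})(1-q^k)} .
\]
This is a polynomial because $k$ and $2b_1$ are coprime.

All exponents in the numerator exceed~$m$, and $m+k\le2m$. So the coefficient of $q^{m+k}$ is at most~$-1$, unless $m+k$ is a sum of numbers from $\{k,2b_1,2b_2,2b_3\}$. In such a sum, $k$ would occur an odd number of times. We would thus have
\[
m_0=lk+hb_1+ib_2+jb_3\qquad\text{with }l,h,i,j\in\N .
\]
Comparing sizes gives $l+Ki+Kj<K^2$, and hence $0<K-j+l+Ki<b_1$. Modulo $b_1$, however, we have $k\equiv-1$, $b_2\equiv-K$, $b_3\equiv1$ and $m_0\equiv K$. So $b_1$ divides $K-j+l+Ki$, a contradiction.
\end{proof}

\section{Connections with earlier work}\label{sec:earlier}

\subsection{Cyclic sieving polynomials}
If $\ba$ lists the rank sizes of a minuscule poset, then $G_m(\ba;q)$ is a generating function for plane partitions~\cite{Pr}. The $q$-Narayana numbers that govern the external rotation of trees in~\cite{BMK} are the case $\ba=(1,2,\dots,2,1)$. Hopkins~\cite{Ho} proposes products of the form $G_m(\ba;q)$ as cyclic sieving polynomials for posets whose order polynomial has integer roots, and observes their non-negativity in the known examples. Theorems~\ref{thm:large} and~\ref{thm:main} require neither a poset nor a statistic.

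\subsection{Complete intersections}
The results of \cite{GLY} for $m\ge n^2$ are obtained from the criterion~\eqref{eq:E}. So is the theorem of Yang and Zhong~\cite{YZ} that a polynomial quotient of two $q$-binomial coefficients with the same upper index is non-negative. This criterion cannot prove Stanton's conjecture.

\begin{proposition}
There is a symmetric fake Gaussian sequence for which \eqref{eq:E} fails with $m=1$.
\end{proposition}

\begin{proof}
We start from Ivlev's system \cite[\S12.3]{AGV}, in which $N=265$, the $v_j$ are $1,24,33,58$, and the $w_j$ are $264,241,232,207$. It is regular, because $58\mid232$, $\operatorname{lcm}(24,33)=264$ and $\gcd(24,33)\mid207$. The monoid $S_0$ generated by $24$ and $33$ contains two of the $v_j$, but only one of the~$w_j$.

Now take the prime $g=269$, and let $N=265g$ and $M=N-1$. For $1\le x<N/2$, let $c_x=2^{N-x}$ if $g\nmid x$. If $g\mid x$, let $c_x$ be the multiplicity of $x/g$ among Ivlev's weights. Define a symmetric sequence by $a_i=c_1+\dots+c_i$ for $i\le M/2$. Then $E(gS_0)=-1$.

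It remains to check~\eqref{eq:FG}. Let $1\le h<d$, and let $r\in[0,d-1]$ be the residue of $M$ modulo~$d$. Then $A_d(-h)-A_d(0)$ is the sum of the $c_x$ with $x$ congruent to a point of $(r,r+h]$, minus the sum of those with $x$ congruent to a point of $(d-h,d]$. Note that $c_x>\sum_{x'>x}c_{x'}$ whenever $g\nmid x$.

If $r+h>d$, then $c_1$ occurs with a plus sign only, and we are done. Otherwise, cancellation leaves the intervals $(r,r+h']$ and $(d-h',d]$, where $h'=\min(h,d-h-r)$, and the first precedes the second. We may assume that some term occurs with a minus sign. We are then done if the first interval contains a non-multiple of~$g$. In the remaining case, $h'=1$ and $g\mid r+1$. Then $d$ exceeds $g$ and divides $N-r-1=gw$, where $0<w<265$. This forces $g\mid d$. The difference is now the exponent of the $(d/g)$-th cyclotomic polynomial in Ivlev's polynomial, which is non-negative.
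\end{proof}

\subsection{Weight systems and powers of polynomials}
The saddle point argument of Section~\ref{sec:many} follows the classical pattern of Hayman~\cite{Ha}. The new ingredient is Theorem~\ref{thm:ineq}, which makes it uniform in the weights.

The term ``regular'' comes from Saito's work~\cite{Sa} on three weights. If a weight system belongs to an isolated quasi-homogeneous singularity, then $P$ is the Poincar\'e polynomial of its Milnor algebra, and so is non-negative. Regular systems that belong to no such singularity, and the question of their non-negativity, are discussed by Hertling and Zilke~\cite{HZ}. We do not settle that question, but Theorem~\ref{thm:ineq} answers it for high powers.

\begin{corollary}
For every regular weight system, $P(q)^K$ is non-negative for all sufficiently large~$K$.
\end{corollary}

\begin{proof}
We use a theorem of Michelen and Sahasrabudhe~\cite{MS}, in the following special case. Let $P$ be a real reciprocal polynomial with $P(0)=1$, and suppose that $|P(z)|<P(|z|)$ for all $z\notin[0,\infty)$. Suppose also that each exponent with a negative coefficient is a sum of exponents with positive coefficients. Then all large powers of $P$ are non-negative.

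Each $v_j$ properly divides some~$w_i$. Thus $w_j=lv_j+v_i$ with $l\ge1$. It follows that all exponents of $P$ lie in the monoid generated by the weights, and that the minimal generators of this monoid have positive coefficients. This gives the second condition. It also follows that the greatest common divisor of the weights divides~$N$, so we may assume that it is~$1$. Theorem~\ref{thm:ineq} then gives the first condition for $|z|<1$, and reciprocity gives it for $|z|>1$. For $|z|=1$, let $t\to0$ in \eqref{eq:ineq}, and note that the first factor in \eqref{eq:ratio} is less than $1$ and independent of~$t$.
\end{proof}

\end{document}
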